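\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\let\phi\varphi
\newcommand{\Tr}{\mathrm{Tr}(\Sigma)}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\oH}{\overline{\mathbf{H}}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\sprtl}{\mathsf{LocTL}[\mathsf{S}_i]}

\title{The asynchronous Krohn-Rhodes theorem\\ for arbitrary architectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every distributed alphabet has the asynchronous Krohn-Rhodes property: each morphism from a trace monoid to a finite transformation monoid $(X,M)$ is simulated by a local cascade product of two-state resets and of simple groups dividing $M$, each operating on a single process. Adsul, Gastin, Sarkar and Weil proved this for acyclic architectures and asked about the general case. The decomposition obtained since then for arbitrary architectures does not control the groups. Our proof uses a routing network that moves records of events between processes without copying them, and from whose contents the trace can be recovered in first-order logic. As consequences, over every distributed alphabet, the first-order definable trace languages are exactly those accepted by aperiodic asynchronous automata, and exactly those definable with process-based since modalities alone. More generally, Zielonka's theorem holds within the class of monoids whose subgroups lie in any prescribed variety of groups.
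\end{abstract}

\section{Introduction}

The Krohn-Rhodes theorem \cite{KR} builds every finite automaton, up to simulation, as a cascade of two-state resets and simple groups. Much of its use in language theory comes from the fact that these groups divide the transition monoid of the given automaton. For a first-order definable language no group is left, and the resulting cascade of resets translates directly into temporal logic. This paper proves the corresponding theorem, with the same control on the groups, for concurrent behaviours.

Behaviours are modelled by Mazurkiewicz traces. Each action involves a fixed set of processes, and actions with no process in common commute. The matching machines are asynchronous automata, in which an action reads and changes only the states of its participants. By Zielonka's theorem \cite{Zie}, they accept all recognizable trace languages. As for words, the first-order definable trace languages are those recognized by aperiodic monoids \cite{GRS,EM}. Adsul and Sohoni \cite{AS} asked whether these two facts can be combined into an \emph{aperiodic Zielonka theorem}: is every first-order definable trace language accepted by an asynchronous automaton with an aperiodic transition monoid?

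Adsul, Gastin, Sarkar and Weil \cite{AGSW} formulated a stronger requirement. A distributed alphabet has the \emph{asynchronous Krohn-Rhodes property} (aKR) if every morphism from its trace monoid to a finite transformation monoid $(X,M)$ is simulated by a local cascade product of localized resets and localized simple groups dividing $M$. They proved that acyclic architectures are aKR, and asked which other alphabets are. For arbitrary alphabets, they obtained first-order definable languages from cascades of resets preceded by the gossip automaton of Mukund and Sohoni \cite{MS}, which is not aperiodic in general.

The closest later result is due to Adsul, Gastin, Kulkarni and Weil \cite{AGKW}, building on \cite{AGSW2}. Over any architecture, every recognizable trace language is accepted by a local cascade product of localized resets and localized permutation automata. That theorem does not relate the permutation groups to the language. Its proof computes, at each event, the causal order between the latest events of the processes, and already on a triangle of processes this cannot be done without groups \cite[Lemma~5.8]{AGSW}. Cascade characterizations are also known for some fragments of temporal logic \cite{AGK}, and the quadratic Zielonka construction for trees has been extended to tree-like architectures \cite{LMP}. To our knowledge, the questions of \cite{AS,AGSW} have remained open.

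We prove that \emph{every distributed alphabet is aKR} (Theorem~\ref{thm:main}). Simulation has here the strong meaning it has in \cite{AGSW}: the simulation map is defined on all global states, reachable or not. The aperiodic Zielonka theorem follows, and so does the expressive completeness of the logic $\sprtl$, which was also left open in \cite{AGSW}. The same construction shows that if the subgroups of $M$ lie in a variety of groups $\bH$, then there is a simulating asynchronous automaton whose transition monoid has all its subgroups in $\bH$.

\paragraph{Overview}
In the acyclic case \cite[Lemma~4.5]{AGSW}, a leaf process accumulates the effect of its private actions and hands it to its only neighbour. When there are cycles, information can travel along several paths, and a process that receives two copies must find out how they overlap. We avoid this by never making copies. Each letter keeps a log of its occurrences. Whenever a path towards a smaller letter is available, the whole log is sent along that path and a new log is begun.

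We first let the logs be unbounded words. The trace monoid then acts freely on the configurations of the network, so every configuration determines a trace. The main step is to define this trace by first-order formulas from the contents of the configuration. The difficulty is to interleave messages that took different paths. If two paths are used alternately many times, then their endpoints also exchange many messages. These messages synchronize the two receivers up to a bounded error, and a bounded counter, which is aperiodic, removes the error. Finally we replace the words by their images in a finite monoid, and we check that this introduces no new groups.

Some ingredients are borrowed. Copyless updates come from streaming string transducers \cite{AC}, whose relation to first-order logic is studied in \cite{FKT}. Our buffers use a form of the handshaking familiar from asynchronous pipelines \cite{Sut}. Paths of bounded length through the architecture are central in \cite{AGKW} as well. Lemma~\ref{lem:reorder} adapts the evaluation of first-order transductions by monotone register updates, due to Boja\'nczyk, Daviaud and Krishna \cite{BDK}.

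\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and lists the classical results we use. Section~\ref{sec:network} defines the routing network, and Section~\ref{sec:fo} recovers the trace from a configuration. The main theorem is proved in Section~\ref{sec:main}, and its consequences for languages are drawn in Section~\ref{sec:lang}. Section~\ref{sec:concl} mentions two remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Traces and asynchronous automata}

A \emph{distributed alphabet} over a finite set $\mathscr P$ of processes is a finite set $\Sigma$ together with a non-empty set $\loc(a)\subseteq\mathscr P$ for each $a\in\Sigma$. Letters $a,b$ are \emph{dependent} if $\loc(a)\cap\loc(b)\ne\emptyset$, and \emph{independent} otherwise. The trace monoid $\Tr$ is the quotient of $\Sigma^*$ by the relations $ab=ba$ for independent $a,b$. The words representing a trace are its \emph{linearizations}, and the occurrences of letters are its \emph{events}. The \emph{causal order} on events is generated by the order of the occurrences of dependent letters.

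Monoids act on the right. A \emph{transformation monoid} $(X,M)$ is a finite non-empty set $X$ with a monoid $M$ of maps from $X$ to itself. We write $U_2$ for a two-element set with the identity and the two constant maps. A finite group $G$ is regarded as acting on itself by right translations. Simple groups are assumed non-trivial.

We describe an \emph{asynchronous automaton} by finitely many \emph{variables}, each with a finite domain and each \emph{hosted} by a process. A local state of process $p$ is a valuation of the variables it hosts, and a \emph{global state} is a valuation of all variables. The transition of a letter $a$ is a total map which reads and changes only variables hosted in $\loc(a)$. This defines an action of $\Tr$ on the set $S$ of global states. The transformations of $S$ so obtained form the \emph{transition monoid}. Languages are accepted by choosing an initial global state and a set of final global states.

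The automaton \emph{simulates} a morphism $\phi\colon\Tr\to(X,M)$ if there is a surjective map $f\colon S\to X$ such that
\[
f(s\cdot a)=f(s)\cdot\phi(a)\qquad\text{for all }s\in S,\ a\in\Sigma .
\]
It simulates another automaton if it simulates the transition morphism of that automaton. Simulation is transitive, and an automaton simulating $\phi$ accepts every language recognized by $\phi$.

\subsection{Local cascade products}

An asynchronous automaton is a \emph{local cascade product of localized automata} if its variables can be listed as $y_1,\dots,y_r$ so that the new value of $y_j$ never depends on $y_{j+1},\dots,y_r$. Let $p$ host $y_j$. The $j$-th \emph{factor} is the word automaton whose states are the values of $y_j$. Each of its inputs consists of a letter $a$ with $p\in\loc(a)$ and of the old values of those among $y_1,\dots,y_{j-1}$ that are hosted in $\loc(a)$. The factor has the form $T[p]$ if its states are those of the transformation monoid $T$ and its transitions belong to $T$.

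Local cascade products correspond to asynchronous morphisms into asynchronous wreath products \cite[Proposition~3.28]{AGSW}. The definition of \cite[Section~3.7]{AGSW} therefore reads as follows.

\begin{defi}
A distributed alphabet is \emph{aKR} if every morphism $\phi\colon\Tr\to(X,M)$ is simulated by a local cascade product of factors of the form $U_2[p]$ or $G[p]$, where $G$ is a simple group dividing $M$.
\end{defi}

For a single process this is the Krohn-Rhodes theorem. The version with a totally defined map $f$ is \cite[Theorem~4.1]{DKS}. We use it through the following lemma.

\begin{lem}\label{lem:refine}
A local cascade product $A$ of localized automata is simulated by a local cascade product of factors $U_2[p]$ and $G[p]$, where each $G$ is a simple group dividing the transition monoid of some factor of $A$.
\end{lem}

\begin{proof}
By the Krohn-Rhodes theorem, the $j$-th factor is simulated, through a surjection $f_j$, by a sequential cascade of copies of $U_2$ and of such groups. Replace $y_j$ by the variables of this cascade, all hosted by the host of $y_j$. A later variable that used to read $y_j$ now reads these variables and applies $f_j$. The product of the maps $f_j$ is the required surjection.
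\end{proof}

\subsection{Groups in monoids and first-order logic}

We refer to \cite{Eil,Str} for the facts in this subsection. A \emph{variety of groups} $\bH$ is a class of finite groups closed under subgroups, quotients and finite direct products. The class $\oH$ consists of the finite monoids whose subgroups all lie in $\bH$, where a subgroup need not contain the identity of the monoid. It is closed under division, finite direct products and passage to the opposite monoid $M^{\mathrm{op}}$. Under a surjective morphism of finite monoids, every subgroup is the image of a subgroup. A subgroup of a transformation monoid acts faithfully, by permutations, on the image of its identity element. A simple group dividing a direct product or a wreath product divides one of the factors.

A finite monoid is \emph{aperiodic} if its subgroups are trivial. Wreath products of copies of $U_2$ are aperiodic, and so is the monoid of non-decreasing maps of a finite chain.

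On words, \emph{definable} means definable in first-order logic with the order and the letter predicates. We need two classical facts.
\begin{itemize}
\item[(F1)] If a word automaton has an aperiodic transition monoid, then the state that it reaches at a given position is definable (Sch\"utzenberger, McNaughton and Papert).
\item[(F2)] For every finite set of formulas there is a morphism $\theta$ to a finite aperiodic monoid with the following property. The truth of these formulas at a tuple of positions depends only on the relative order of the positions, their letters, and the $\theta$-images of the factors into which they cut the word.
\end{itemize}
If a set of positions carries a definable linear order, then every definable property of the word spelled in that order is definable in the original word, by substitution of formulas.

\section{Routing networks and free actions}\label{sec:network}

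Fix a distributed alphabet and a linear order on $\Sigma$, and let $n=|\Sigma|$. In this section we construct an asynchronous machine with infinitely many states. It depends only on the alphabet.

\subsection{The network}

A \emph{route} is a sequence $\pi=(a_0,\dots,a_m)$ of distinct letters in which consecutive letters are dependent and $a_0>a_m$. Thus $1\le m\le n-1$. Its \emph{source} is $a_0$ and its \emph{target} is $a_m$. The network has three kinds of \emph{components}.
\begin{itemize}
\item Each letter $a$ has a \emph{log} $L_a$, which holds a word and is \emph{attached} to $a$.
\item Each route $\pi=(a_0,\dots,a_m)$ has \emph{buffers} $B_{\pi,1},\dots,B_{\pi,m}$. A buffer holds a word and a \emph{status bit}, which is \emph{ready} or \emph{busy}. The buffer $B_{\pi,k}$ is attached to $a_{k-1}$ and to $a_k$.
\item Each pair $\{\pi,\pi'\}$ of distinct routes with the same source $a$ has a \emph{turn bit}, with value $\pi$ or $\pi'$. It is attached to $a$.
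\end{itemize}
Each component is hosted by a process that participates in all the letters to which the component is attached. No component is attached to two independent letters.

Logs and buffers are called \emph{cells}, and $Z$ is the set of cells. We order $Z$ by going through the letters $a$ in decreasing order and listing, for each of them, first $L_a$ and then the buffers of the routes with source $a$, by increasing index. A \emph{control state} is a valuation of all status and turn bits, and $C$ is the set of control states.

The cells hold words over a finite alphabet $\Gamma$ of \emph{symbols}. Every symbol has a \emph{level} in $\Sigma$. The symbols of level $a$ are:
\begin{itemize}
\item the \emph{records} $[a,\beta]$, where $\beta$ is a valuation of the bits attached to $a$;
\item the \emph{receipts} $?_\pi$, where $\pi$ has target $a$;
\item the \emph{seals} $!_{\pi,\Pi}$, where $\pi$ has source $a$ and $\Pi$ is a set of routes with source $a$.
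\end{itemize}
Let $\Gamma_{\ge a}$ be the set of symbols of level at least $a$.

\begin{defi}
A \emph{configuration} $h$ consists of a control state and a word $h(z)$ for each cell $z$, subject to two conditions. The log $L_a$ and the buffers of the routes with source $a$ hold words over $\Gamma_{\ge a}$. Ready buffers hold the empty word. A configuration is \emph{blank} if all its words are empty.
\end{defi}

There are two kinds of \emph{instructions}. To \emph{write} a symbol in a cell is to append it to the content of that cell. To \emph{move} $z$ to $z'$ is to append the whole content of $z$ to that of $z'$ and to empty $z$. In a move, $z$ becomes ready if it is a buffer, and $z'$ becomes busy if it is a buffer, even when the word moved is empty.

\begin{defi}\label{def:step}
The configuration $h\cdot a$ is obtained from $h$ as follows. Let $\beta$ be the valuation in $h$ of the bits attached to $a$. Go through the routes $\pi=(a_0,\dots,a_m)$ that contain $a$, in a fixed order, and let $a=a_k$.
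\begin{description}
\item[Send.] If $k=0$ and $B_{\pi,1}$ is ready, let $\Pi$ be the set of routes $\pi'\neq\pi$ with source $a$ such that the turn bit of $\{\pi,\pi'\}$ has value $\pi'$. Set these bits to $\pi$, write $!_{\pi,\Pi}$ in $L_a$, and move $L_a$ to $B_{\pi,1}$.
\item[Forward.] If $0<k<m$ and $B_{\pi,k+1}$ is ready, move $B_{\pi,k}$ to $B_{\pi,k+1}$.
\item[Receive.] If $k=m$, write $?_\pi$ in $L_a$ and move $B_{\pi,m}$ to $L_a$.
\end{description}
Nothing is done for $\pi$ in the remaining cases. After the last route, write $[a,\beta]$ in $L_a$.
\end{defi}

The result is a configuration. The step involves only components attached to $a$, so we obtain an action of $\Tr$. The sequence of instructions in the step is determined by its record $[a,\beta]$. Every move goes forward in the order of $Z$. Symbols are never copied or erased, and the content of a cell is never split.

\begin{exa}
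Let $a<b<c$ be pairwise dependent. The routes from $b$ to $a$ are $(b,a)$ and $(b,c,a)$. Along a factor $(ab)^k$, the letter $b$ sends its log on $(b,a)$ in every round, while $(b,c,a)$ soon stalls. Along a factor $(bc)^k$, all routes to $a$ stall. The letter $c$ then sends its log on $(c,b)$ in every round, and the history of the factor accumulates in $L_b$.
\end{exa}

\begin{lem}\label{lem:control}
The bits evolve independently of the words, and they form a local cascade product of factors $U_2[p]$. In particular, the action on $C$ is aperiodic.
\end{lem}

\begin{proof}
After $a_{k-1}$, the buffer $B_{\pi,k}$ is busy, whatever its previous status. The letter $a_k$ makes it ready if $k=m$ or if $B_{\pi,k+1}$ was ready, and leaves its status unchanged otherwise. So we list the status bits of each route by decreasing index. The turn bit of $\{\pi,\pi'\}$ is reset or left unchanged according to the old status of $B_{\pi,1}$ and $B_{\pi',1}$. We list the turn bits last.
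\end{proof}

\subsection{The trace of a configuration}

A configuration is \emph{irreducible} if it is not of the form $g\cdot a$ with $a\in\Sigma$. Blank configurations are irreducible.

\begin{prop}\label{prop:free}
Every configuration $h$ can be written in exactly one way as $h=h_0\cdot t$ with $h_0$ irreducible and $t\in\Tr$.
\end{prop}

\begin{proof}
We first show that $g\mapsto g\cdot a$ is injective. The last symbol of $L_a$ in $g\cdot a$ is the record of the step. It gives the old bits and the sequence of instructions, and these can be undone in reverse order. A write is undone by deleting a last symbol. A move into a buffer is undone by taking back its whole content, since the buffer was ready, hence empty. A move into $L_a$ is undone by taking back what follows the last symbol of level $a$. Indeed, a receipt had just been written, and the word moved has only symbols of level greater than $a$.

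Next, if $a>b$ are dependent, then $g\cdot a\ne g'\cdot b$ for all $g,g'$. The only buffer of the route $(a,b)$ is busy in the first configuration and ready in the second.

Each step increases the total length of the words, so a factorization exists. We prove uniqueness by induction on this length. It is clear if $h$ is irreducible. Otherwise let $h=h_0\cdot ua=h_0'\cdot u'b$ with $h_0,h_0'$ irreducible, and put $g=h_0\cdot u$ and $g'=h_0'\cdot u'$. If $a=b$, then $g=g'$ and the induction hypothesis applies.

If $a\ne b$, then $a$ and $b$ are independent. Let $g''$ agree with $g$ on the components attached to $a$, and with $g'$ on all others. Then $g''\cdot b=g$ and $g''\cdot a=g'$. Write $g''=h_0''\cdot u''$ with $h_0''$ irreducible. The induction hypothesis for $g$ and $g'$ gives $h_0=h_0''=h_0'$, $u=u''b$ and $u'=u''a$. Hence $ua=u'b$.
\end{proof}

We write $\tr(h)$ for the trace $t$ of Proposition~\ref{prop:free}. By uniqueness,
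\begin{equation}\label{eq:equiv}
\tr(h\cdot a)=\tr(h)\,a\qquad\text{for every configuration $h$ and every }a\in\Sigma .
\end{equation}

\section{Recovering traces in first-order logic}\label{sec:fo}

Let $z_1,\dots,z_r$ be the cells. We encode a configuration $h$ with control state $c$ as the word
\[
\code{h}=c\ \#_{z_1}\,h(z_1)\ \cdots\ \#_{z_r}\,h(z_r)
\]
over $\Lambda=\Gamma\cup C\cup\{\#_z\mid z\in Z\}$. The letters $\#_z$ are called \emph{separators}. This section is devoted to the following statement.

\begin{prop}\label{prop:fo}
There are first-order formulas $D(x)$ and $x\prec y$ over $\Lambda$ such that, in every word, $\prec$ is a strict linear order on the positions satisfying $D$, and the following holds for every configuration $h$. The positions of $\code h$ that satisfy $D$ carry records, and the levels of these records, read in the order $\prec$, form a linearization of $\tr(h)$.
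\end{prop}

We begin with two lemmas. We then treat executions that start in a blank configuration, and finally remove that restriction.

\subsection{Messages and bounded counting}

Consider the execution of a word $v\in\Sigma^*$ from a blank configuration. \emph{Time} $\tau$ is the moment just after step $\tau$. A \emph{message} on $\pi$ is a word moved by a send on $\pi$, and its last symbol is its seal. The message is \emph{received} when it is moved into the log of the target, and it is \emph{in transit} until then. The \emph{receipt of} a received message, or of its seal, is the occurrence of $?_\pi$ written just before that move. A step sends at most one message, and receives at most one, on each route.

\begin{lem}\label{lem:routes}
Let $\pi$ be a route.
\begin{enumerate}
\item Each buffer of $\pi$ is empty or holds exactly one message, and messages on $\pi$ do not overtake one another. At most $n-1$ of them are in transit at any time.
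\item If $n$ messages are received on $\pi$ during a factor of $v$, then this factor contains all letters of $\pi$.
\item If $n$ messages are sent on $\pi$ during a factor of $v$, then the first of them is received during this factor.
\item If a factor of $v$ is a product of $n$ words, each containing all letters of $\pi$, then a message is sent on $\pi$ during this factor.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) holds because words are moved into a buffer only when it is empty, and (3) follows from it. In (2), one of the $n$ messages was not yet in transit at the start of the factor. It is therefore moved by every letter of $\pi$ during the factor.

In (4), let $\pi=(a_0,\dots,a_m)$ and choose occurrences of $a_m,a_{m-1},\dots,a_0$, in this order, in the factor. The chosen $a_m$ performs a move for $\pi$. If $k\ge1$ and an occurrence of $a_k$ performs a move for $\pi$, then $B_{\pi,k}$ stays ready until the next $a_{k-1}$, which also performs a move for $\pi$. By downward induction on $k$, some occurrence of $a_k$ in the factor, no later than the chosen one, performs a move for $\pi$. For $k=0$ this is a send.
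\end{proof}

The \emph{rank} of an element in a finite linearly ordered set is the number of elements less than or equal to it.

\begin{lem}\label{lem:count}
Fix $K\ge0$. Consider words with two disjoint marked sets of positions $Q,Q'$, such that in every prefix the numbers of elements of $Q$ and of $Q'$ differ by at most $K$. On these words, the relation ``the rank of $q$ in $Q$ equals the rank of $q'$ in $Q'$'' is definable.
\end{lem}

\begin{proof}
Let $d(i)=|Q\cap[1,i]|-|Q'\cap[1,i]|$. It is computed by a counter on $\{-K,\dots,K\}$ that saturates at both ends. The transitions of this counter are non-decreasing maps, so $d(i)$ is definable by (F1). If $q<q'$, the ranks are equal exactly when $|Q'\cap(q,q']|=d(q)$. This is definable because $|d(q)|\le K$. The case $q'<q$ is symmetric.
\end{proof}

\subsection{Executions from a blank configuration}

\begin{lem}\label{lem:blank}
Let $h_0$ be the blank configuration with control state $c_0$. There is a formula $x\prec_{c_0}y$ with the following property. Every trace $t$ has a linearization $v$ such that $\prec_{c_0}$ orders the $\Gamma$-positions of $\code{h_0\cdot t}$ as they are written during the execution of $v$.
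\end{lem}

\begin{proof}
Let $w=\code{h_0\cdot t}$. Throughout the proof, formulas may depend on $c_0$ but not on $t$. Each $\Gamma$-position of $w$ is written by an event of $t$. Let $<_a$ be the order in which the positions of level $a$ are written. Neither notion depends on the linearization, since independent letters use disjoint sets of cells. To speak of time, we fix any linearization.

\medskip\noindent\emph{Step 1: messages and their receipts are definable.}
Call \emph{$a$-segment} a maximal factor of $w$ over $\Gamma_{\ge a}$ that contains a symbol of level $a$. A message with source $a$ is a word over $\Gamma_{\ge a}$. If it is in transit, it is the whole content of a buffer. If it has been received, it lies between its receipt and the next symbol written by its target, and both have level less than $a$. Every symbol of level $a$ is either in such a message or still in $L_a$. Hence the $a$-segments are exactly the messages with source $a$, together with the final content of $L_a$ if it is non-empty.

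It follows that the position just before a message is definable from its seal. This position is either the receipt of the message or the separator of the buffer that holds it.

\medskip\noindent\emph{Step 2: each order $<_a$ is definable.}
We use induction on $a$, so assume that $<_b$ is definable for all $b<a$. Within an $a$-segment, $<_a$ is the order of $w$. Distinct messages are ordered as their seals are, and the content of $L_a$ comes last. It remains to compare two seals of level $a$.

Seals of the same route, with target $b$, are compared by Lemma~\ref{lem:routes}(1). Those that were received come first, in the order $<_b$ of their receipts. Those in transit follow, by decreasing buffer index.

Now let $\pi\ne\pi'$ be routes with source $a$ and targets $b,b'$. Let $W$ be the set of positions with a seal $!_{\pi,\Pi}$ such that $\pi'\in\Pi$, and let $W'$ be defined symmetrically. These are the sends that change the turn bit of $\{\pi,\pi'\}$, so the elements of $W$ and $W'$ alternate in time. We claim that
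\begin{equation}\label{eq:claim}
\text{equality of ranks between elements of $W$ and of $W'$ is definable.}
\end{equation}
The claim completes Step 2. Indeed, suppose by symmetry that the turn bit has value $\pi'$ in $c_0$, so that the alternation starts with $W$. Let $x$ be a seal of $\pi$ and $x'$ a seal of $\pi'$. Then $x<_a x'$ if and only if the last element of $W$ up to $x$ has the same rank as some element of $W'$ up to $x'$.

Let $Q$ and $Q'$ be the sets of receipts of the elements of $W$ and $W'$, ordered by $<_b$ and $<_{b'}$. By Lemma~\ref{lem:routes}(1), passing to receipts preserves ranks, and only the last $n-1$ elements of $W$ or $W'$ can lack a receipt. Ranks up to $n$ can be tested directly, and larger ranks can be compared by passing to the receipts of the $n$-th predecessors. So it suffices to define equality of ranks between $Q$ and $Q'$.

Write $Q(\tau)$ and $Q'(\tau)$ for the numbers of elements of $Q$ and $Q'$ written by time $\tau$. The alternation and Lemma~\ref{lem:routes}(1) give
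\begin{equation}\label{eq:close}
|Q(\tau)-Q'(\tau)|\le n\qquad\text{for all }\tau .
\end{equation}
If $b=b'$, we apply Lemma~\ref{lem:count} to the order $<_b$, with $K=n+1$.

Otherwise we may assume $b>b'$, since \eqref{eq:claim} is symmetric. The routes $\pi$ and $\pi'$ share their source, so there is a route $\sigma$ from $b$ to $b'$ that uses only letters of $\pi$ and $\pi'$. For $q\in Q$, let $\hat q$ be the receipt of the first seal of $\sigma$ that follows $q$ in $<_b$. If this seal or its receipt does not exist, let $\hat q=\infty$, which we regard as greater than every position of level $b'$. The map $q\mapsto\hat q$ is definable and non-decreasing. We merge $Q$ and $Q'$ into one definable linear order $\sqsubset$, extending their given orders, by placing $q\in Q$ before $q'\in Q'$ exactly when $\hat q<_{b'}q'$.

We show that $\hat q$ is written soon after $q$:
\begin{equation}\label{eq:delay}
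\text{if $3n^3$ elements of $Q$ later than $q$ are written by time $\tau$, then so is $\hat q$.}
\end{equation}
Consider the factor that begins after the step writing $q$ and ends at time $\tau$. Cut it into $n^2$ pieces, each of which writes at least $3n$ elements of $Q$. By \eqref{eq:close}, each piece also writes at least $n$ elements of $Q'$. By Lemma~\ref{lem:routes}(2), each piece contains all letters of $\pi$ and $\pi'$, hence all letters of $\sigma$. By Lemma~\ref{lem:routes}(4), at least $n$ messages are sent on $\sigma$ during the factor. The first of them is received by time $\tau$, by Lemma~\ref{lem:routes}(3), and so are all earlier messages on $\sigma$. This proves \eqref{eq:delay}.

Let $q'\in Q'$ have rank $k$ and be written in step $\tau$. Every $q\in Q$ with $q\sqsubset q'$ is written by time $\tau$. Using \eqref{eq:close}, and \eqref{eq:delay} at time $\tau-1$, we get
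\[
k-1-n-3n^3\ \le\ Q(\tau-1)-3n^3\ \le\ |\{q\in Q\mid q\sqsubset q'\}|\ \le\ Q(\tau)\ \le\ k+n .
\]
We also have $|Q|\le|Q'|+n$. Hence a $\sqsubset$-prefix with exactly $k$ elements of $Q'$ has between $k-1-n-3n^3$ and $k+1+n$ elements of $Q$. Lemma~\ref{lem:count} applies to $\sqsubset$ with $K=3n^3+n+1$, and \eqref{eq:claim} follows.

\medskip\noindent\emph{Step 3: the causal order is definable.}
We identify each event with its record. Events with the same letter $a$ are compared by $<_a$. Let $a>b$ be dependent, let $x$ be an $a$-event and $y$ a $b$-event, and let $\pi=(a,b)$. We claim that $x$ precedes $y$ if and only if every seal $s$ of $\pi$ with $s<_a x$ has a receipt $q$ with $q<_b y$.

A message on $\pi$ is received at the next $b$-event, which proves one direction. Conversely, suppose that $y$ precedes $x$. The first $a$-event after $y$ finds $B_{\pi,1}$ ready and sends a message. Its seal $s$ satisfies $s<_a x$, and it is received after $y$ or not at all.

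Two events are causally ordered if and only if they are joined by an increasing chain in which consecutive events have dependent letters. A shortest such chain uses each letter at most twice. So the causal order is definable.

\medskip\noindent\emph{Step 4: a linearization is definable.}
Associate with each event $e$ the vector that counts, for each letter $a$, the $a$-events causally below or equal to $e$. Distinct events have distinct vectors, and the lexicographic order of the vectors extends the causal order. It is definable, since comparing two coordinates amounts to testing an inclusion between two definable sets. Let $v$ be the resulting linearization.

A position of level $a$ is written by the event whose record is the first one at or after it in $<_a$. We define $\prec_{c_0}$ by ordering positions according to their events in $v$, and by $<_a$ within an $a$-event.
\end{proof}

\subsection{Arbitrary configurations}

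\begin{proof}[Proof (of Proposition~\ref{prop:fo})]
Let $w=\code h$. A \emph{guess} consists of a control state $c_0$ and of pairwise disjoint, possibly empty, intervals $J_z$ ($z\in Z$) of $\Gamma$-positions of $w$. First-order logic can quantify over guesses. The $\Gamma$-positions outside all $J_z$ are called \emph{new}.

Suppose that $h=g\cdot t$. Since contents are never split, each word $g(z)$ occupies an interval $J_z$ of $w$. These intervals and the control state $c_0$ of $g$ form a guess, and we call such guesses \emph{correct}. Deleting the intervals $J_z$ from $w$ leaves $\code{g^\circ\cdot t}$, where $g^\circ$ is blank with control state $c_0$. So the formula $\prec_{c_0}$ of Lemma~\ref{lem:blank}, relativized to the complement of the $J_z$, lists the new positions as they are written along a linearization of $t$.

Consequently, a guess is correct if and only if it satisfies the following conditions.
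\begin{enumerate}
\item[(i)] The state $c_0$ and the words on the intervals $J_z$ form a configuration $g$.
\item[(ii)] The relativized formula $\prec_{c_0}$ is a strict linear order on the new positions. Let $v\in\Sigma^*$ list the levels of the new records in this order. Then the new positions spell the sequence of symbols written by executing $v$ from $c_0$, and $c_0\cdot v$ is the control state of $h$.
\item[(iii)] Execute $v$ from $g$, identifying the initial symbols with the positions in the $J_z$ and the written symbols with the new positions as in (ii). Then every $\Gamma$-position ends in the cell that contains it in $w$, and the positions in each cell end in the order of $w$.
\end{enumerate}

We check that these conditions are definable. This is clear for (i). For (ii), the control state before each letter of $v$ is definable by Lemma~\ref{lem:control} and (F1). Together with the letter, it determines the word written in that step. This word has bounded length and ends with its only record.

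For (iii), each instruction of the execution is specified by a new record and an index of bounded size. The nature of the instructions and their order are definable. A position enters its first cell at the start or at a definable instruction. It leaves a cell at the next move out of that cell, and it is moved fewer than $|Z|$ times. By quantifying over these moves, we can define the cell that contains a given position after a given instruction.

Two positions that share a cell stay together, in the same order. If they lie in the same $J_z$, this is their order in $J_z$. Otherwise, consider the first instruction after which they share a cell. It writes or moves exactly one of them, and that one comes second. Hence (iii) is definable.

Let $h=h_0\cdot\tr(h)$ with $h_0$ irreducible. If $h=g\cdot t$, then $g=h_0\cdot t_0$ and $\tr(h)=t_0t$ for some $t_0$, by Proposition~\ref{prop:free}. The new positions for $(g,t)$ are those written by the suffix $t$. They form a subset of the new positions for $(h_0,\tr(h))$, and a proper subset unless $t_0$ is empty. Thus the guess for $(h_0,\tr(h))$ is the unique correct guess whose set of new positions is maximal under inclusion, and it is definable.

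Let $D$ be the set of its new records, and let $\prec$ be their order. On words where these formulas do not define a strict linear order, which is a first-order condition, we let $D$ be empty.
\end{proof}

\section{The case of arbitrary architectures}\label{sec:main}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $(\Sigma,\loc)$ be any distributed alphabet and let $\phi\colon\Tr\to(X,M)$ be a morphism to a finite transformation monoid.
\begin{enumerate}
\item The morphism $\phi$ is simulated by a local cascade product of factors of the form $U_2[p]$ and $G[p]$, where each $G$ is a simple group dividing $M$. That is, every distributed alphabet is aKR.
\item If $\bH$ is a variety of groups and $M\in\oH$, then $\phi$ is simulated by an asynchronous automaton whose transition monoid lies in $\oH$.
\end{enumerate}
\end{thm}

Two algebraic lemmas let us replace the words in the network by elements of a finite monoid. Let $I$ be a finite set and $\rho\colon I\to I$. A map $M^I\to M^I$ is a \emph{substitution with flow $\rho$} if, for each $k\in I$, the $k$-th coordinate of the image of $(x_j)_{j\in I}$ is given by a fixed product of constants from $M$ and of the variables $x_j$ with $\rho(j)=k$, each occurring once. Substitutions compose, and their flows compose accordingly.

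\begin{lem}\label{lem:subst}
Let $M\in\oH$ and let $\rho\colon I\to I$ be idempotent. Let $H$ be a group of permutations of a non-empty set $O\subseteq M^I$, each of which is the restriction of a substitution with flow $\rho$. Then $H\in\bH$.
\end{lem}

\begin{proof}
Let $R=\rho(I)$. If $k\notin R$, the $k$-th coordinate of a substitution with flow $\rho$ is constant. Since the elements of $H$ map $O$ onto $O$, this coordinate is constant on $O$. So we may identify $O$ with its projection to $M^R$.

If $k\in R$, then $\rho^{-1}(k)\cap R=\{k\}$. Hence each element of $H$ acts on $O$ by $(x_k)_{k\in R}\mapsto(l_kx_kr_k)_{k\in R}$, for some $l_k,r_k\in M$. The tuples $(l_k,r_k)_{k\in R}$ that induce an element of $H$ in this way form a submonoid of $(M^{\mathrm{op}}\times M)^R$, and this submonoid maps onto $H$.
\end{proof}

\begin{lem}\label{lem:reorder}
Let $M\in\oH$, let $\Lambda$ be a finite alphabet and let $\mu\colon\Lambda\to M$. Let $D(x)$ and $x\prec y$ be first-order formulas such that $\prec$ is a strict linear order on $D$ in every word. For $w\in\Lambda^*$, let $F(w)$ be the product of the elements $\mu(w_x)$, $x\in D$, taken in the order $\prec$. Then there is a morphism $\eta\colon\Lambda^*\to N$, with $N\in\oH$, such that $F(w)$ depends only on $\eta(w)$.
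\end{lem}

\begin{proof}
An \emph{$i$-block} of $w$ is a maximal $\prec$-interval of $D$ that consists of positions at most $i$. Apply (F2) to $\prec$. Suppose that two positions $x,x'\le i$ of $D$ have the same letter, that the prefixes before them have the same image, and that the factors on $(x,i]$ and $(x',i]$ have the same image. Then they compare in the same way with every position greater than $i$, so they lie in the same $i$-block. The number of $i$-blocks is therefore less than a constant $B$.

Consider the tuple in $M^B$ that lists the products of the $i$-blocks in the order $\prec$, padded on the right with identities. It is $(1,\dots,1)$ for $i=0$, and its first coordinate is $F(w)$ for $i=|w|$. From $i-1$ to $i$, nothing changes if $i\notin D$. Otherwise let $m=\mu(w_i)$. There are three cases.
\begin{itemize}
\item If $i$ extends block $k$ only, then $x_k$ is replaced by $mx_k$ or by $x_km$.
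\item If $i$ joins blocks $k$ and $k+1$, the new tuple is $(x_1,\dots,x_{k-1},x_kmx_{k+1},x_{k+2},\dots,x_B,1)$.
\item If $i$ forms a new block in place $k$, the new tuple is $(x_1,\dots,x_{k-1},m,x_k,\dots,x_{B-2},x_{B-1}x_B)$.
\end{itemize}
Each update is a substitution with non-decreasing flow. Let $U$ be the finite monoid of pairs formed by such a substitution and a non-decreasing flow for it. The flows form an aperiodic monoid, so all elements of a subgroup of $U$ have the same idempotent flow. By Lemma~\ref{lem:subst}, $U\in\oH$.

As the number of blocks is bounded, the update performed at position $i$ is definable. By (F2), it has the form $u(\theta(w_{<i}),w_i,\theta(w_{>i}))$, for a morphism $\theta$ to a finite aperiodic monoid $V$ and a map $u\colon V\times\Lambda\times V\to U$. We now use the standard block product construction \cite{Str}. Define $g_w\colon V\times V\to U$ by
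\[
g_w(\alpha,\beta)=\prod_{i=1}^{|w|}u\bigl(\alpha\,\theta(w_{<i}),\,w_i,\,\theta(w_{>i})\,\beta\bigr).
\]
Then $g_{ww'}(\alpha,\beta)=g_w(\alpha,\theta(w')\beta)\,g_{w'}(\alpha\theta(w),\beta)$. Hence $\eta(w)=(\theta(w),g_w)$ defines a morphism onto a finite monoid $N$, and $F(w)$ is determined by $g_w(1,1)$.

Let $H$ be a subgroup of $N$, with identity $(e,g_0)$. As $V$ is aperiodic, all its elements have first component $e$. The map $(e,g)\mapsto(g(\alpha e,e\beta))_{\alpha,\beta\in V}$ is then a semigroup morphism from $H$ to a direct power of $U$. It is injective, since multiplying by the identity on both sides gives
\[
g(\alpha,\beta)=g_0(\alpha,e\beta)\,g(\alpha e,e\beta)\,g_0(\alpha e,\beta).
\]
Thus $H\in\bH$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
Let $\bH$ be a variety of groups with $M\in\oH$. For statement (1), we take the variety of those groups whose simple divisors all divide $M$.

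Apply Lemma~\ref{lem:reorder} to the formulas of Proposition~\ref{prop:fo}, with $\mu([a,\beta])=\phi(a)$ and $\mu=1$ on the other letters of $\Lambda$. We obtain a morphism $\eta\colon\Lambda^*\to N$, with $N\in\oH$, such that $\phi(\tr(h))$ depends only on $\eta(\code h)$. For a configuration $h$ with control state $c$, let
\[
\bar h=\bigl(c,(\eta(h(z)))_{z\in Z}\bigr)\in C\times N^Z .
\]
This tuple determines $\eta(\code h)$, and hence $\phi(\tr(h))$.

\medskip\noindent\emph{The simulating automaton.}
Let $N_a=\eta(\Gamma_{\ge a}^*)$. The asynchronous automaton $A$ has one variable for each component of the network, with the same host. Turn bits keep their two values. The log $L_a$ ranges over $N_a$, and a buffer of a route with source $a$ ranges over $\{(\text{ready},1)\}\cup(\{\text{busy}\}\times N_a)$. The transitions are those of Definition~\ref{def:step}, with concatenation replaced by multiplication in $N$. The global states of $A$ are exactly the tuples $\bar h$, and $\bar h\cdot a=\overline{h\cdot a}$.

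Add one more variable, with domain $X$ and any host, which never changes. Define
\[
f(\bar h,x)=x\cdot\phi(\tr(h)).
\]
This map is well defined on all global states. It is surjective, because blank configurations have empty trace. By \eqref{eq:equiv}, we have $f(\bar h\cdot a,x)=f(\bar h,x)\cdot\phi(a)$. So $A$, with the extra variable, simulates $\phi$. The extra variable does not change the transition monoid.

\medskip\noindent\emph{Proof of (1).}
We split each buffer variable into a status bit and a \emph{register} with domain $N_a$, where $a$ is the source, and allow all combinations of values. The variables for the logs are called registers too. A step for a letter first replaces by $1$ the registers of the ready buffers attached to that letter, and then proceeds as in $A$. The resulting automaton $A'$ simulates $A$, through the map that replaces the registers of all ready buffers by $1$.

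List first the bits, as in Lemma~\ref{lem:control}, then the registers in the order of $Z$, and finally the extra variable. Since moves go forward in $Z$, the new value of a register depends only on the old values of bits, of earlier registers and of the register itself. Hence $A'$ is a local cascade product of localized automata.

Once the letter and the earlier variables are fixed, a register with domain $N_a$ undergoes either a right translation by an element of $N_a$ or a constant map. A group of transformations that contains a constant map is trivial. So the non-trivial subgroups of the transition monoid of this factor embed in $N_a$. The other factors are aperiodic. All factors thus have their transition monoids in $\oH$, and the simple groups dividing these monoids divide $M$. Lemma~\ref{lem:refine} gives (1).

\medskip\noindent\emph{Proof of (2).}
From a control state $c$, a word $v\in\Sigma^*$ performs a fixed sequence of instructions. They act on $N^Z$ as a substitution whose flow $\rho_{c,v}$ sends $z$ to the cell where the initial content of $z$ ends. Let $\nu(v)$ be the transformation $(c,z)\mapsto(c\cdot v,\rho_{c,v}(z))$ of $C\times Z$. Then $\nu$ is a morphism, and its image is aperiodic. Indeed, when $\nu(v)$ is iterated, the first coordinate becomes constant by Lemma~\ref{lem:control}, and the second can only advance in $Z$.

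Let $H$ be a subgroup of the transition monoid of $A$. Lift it to a subgroup of the image of the morphism that pairs the transition morphism of $A$ with $\nu$. This shows that there is an idempotent $e$ such that every element of $H$ is induced by a word $v$ with $\nu(v)=e$.

Let $O$ be the image of the identity of $H$, and let $O_c=\{y\in N^Z\mid(c,y)\in O\}$. Suppose that $O_c\neq\emptyset$. Since $e$ is idempotent, the words with $\nu(v)=e$ fix $c$, and they all have the same idempotent flow $\rho_{c,v}$. So $H$ permutes $O_c$, and the induced permutation group is in $\bH$ by Lemma~\ref{lem:subst}. As $H$ acts faithfully on $O$, it embeds in the direct product of these groups. Therefore $H\in\bH$.
\end{proof}

\section{First-order trace languages, temporal logic \& varieties of groups}\label{sec:lang}

The event formulas of the logic $\sprtl$ of \cite{AGSW} are built from letters, Boolean connectives and a modality $\mathsf S_i$ for each process $i$. The formula $\alpha\mathbin{\mathsf S_i}\alpha'$ holds at an event of process $i$ if $\alpha'$ holds at some strictly earlier event of $i$, and $\alpha$ holds at all events of $i$ strictly in between. Sentences are Boolean combinations of statements that the last event of a process exists and satisfies an event formula.

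Adding modalities that jump to the latest past event of an arbitrary process gives a logic that is expressively complete for first-order logic, by \cite{DG} and \cite[Theorem~5.5]{AGSW}. These modalities turn out to be unnecessary for defining languages.

\begin{cor}\label{cor:fo}
Over every distributed alphabet, the following are equivalent for $L\subseteq\Tr$.
\begin{enumerate}
\item $L$ is first-order definable.
\item $L$ is accepted by an asynchronous automaton with an aperiodic transition monoid.
\item $L$ is accepted by a local cascade product of factors $U_2[p]$.
\item $L$ is definable in $\sprtl$.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Theorem~5.7]{AGSW}, these statements are equivalent over every aKR alphabet. By Theorem~\ref{thm:main}(1), all alphabets are aKR.
\end{proof}

\begin{rem}
Corollary~\ref{cor:fo} is compatible with \cite[Lemma~5.8]{AGSW}, which shows that an aperiodic asynchronous automaton cannot, in general, label each event with the order between the latest events in its past. In our construction the participants of an event never need to know that order. It is recovered from the global state, which includes the messages in transit at other processes.
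\end{rem}

Beyond the aperiodic case, we obtain an exact description of the groups that a distributed implementation needs.

\begin{cor}
Let $L$ be a recognizable trace language with syntactic monoid $M_L$.
\begin{enumerate}
\item Let $\bH$ be a variety of groups. Then $L$ is accepted by an asynchronous automaton with transition monoid in $\oH$ if and only if $M_L\in\oH$.
\item Let $\mathcal G$ be a class of finite simple groups that contains the simple divisors of its members. Then $L$ is accepted by a local cascade product of factors $U_2[p]$ and $G[p]$ with $G\in\mathcal G$ if and only if every simple group dividing $M_L$ belongs to $\mathcal G$.
\end{enumerate}
\end{cor}

\begin{proof}
For sufficiency, apply Theorem~\ref{thm:main} to the syntactic morphism, with $M_L$ acting on itself. For necessity, $M_L$ divides the transition monoid of every automaton accepting $L$. This proves (1). In (2), that transition monoid is a submonoid of the wreath product of the factors, so each of its simple group divisors divides one of the groups $G$.
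\end{proof}

\section{By way of conclusion}\label{sec:concl}

The shape of an architecture has no influence on the groups needed to implement a recognizable trace language. Our construction is effective, but it passes through first-order formulas and their monoids, and we have made no attempt to keep it small. Two quantitative questions remain. For a fixed distributed alphabet and an aperiodic monoid $M$, is there always an aperiodic simulating asynchronous automaton of size polynomial in $|M|$ and $|X|$? And how much longer must a sentence become when the modalities that jump between processes are eliminated in favour of $\sprtl$?

\end{document}
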